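\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Linked dyadic systems and optimal structure theorems]
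{Linked systems of dyadic cubes, and optimal dyadic structure theorems
on product spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\wX=X_1\times\cdots\times X_n$ be a product of spaces of homogeneous
type. Kairema, Li, Pereyra and Ward showed that $H^1(\wX)$ is a sum, and
$\bmo(\wX)$ an intersection, of $T_1\cdots T_n$ dyadic spaces, where $T_i$
grows with the doubling constant of $X_i$. We prove that $n+1$ dyadic spaces
always suffice, and that the least possible number is exactly one more than
the number of factors that are not uniformly disconnected. In particular the
number does not depend on the dimensions of the factors, even in the Euclidean
case. The decomposition of $H^1(\wX)$ is given by bounded linear operators.
For doubling, $A_p$ and reverse-H\"older weights, two product systems suffice
for every~$n$. The proofs replace adjacent systems of cubes by linked systems,
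in which a ball need not lie in any cube of comparable size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We determine how many dyadic systems are needed to recover $H^1$ and $\bmo$ on
a product $\wX=X_1\times\cdots\times X_n$ of spaces of homogeneous type. The
work falls into three parts: (1)~the construction of \emph{linked} families of
dyadic systems, with any prescribed number of members, (2)~a splitting of a
wavelet basis that is adapted to such a family, and (3)~dyadic structure
theorems, with a matching lower bound for the number of systems.

By a dyadic structure theorem we mean the identities
\begin{equation}\label{eq:structure}
  H^1(\wX)=\sum_{\D\in\F}H^1_{\D}(\wX),\qquad
  \bmo(\wX)=\bigcap_{\D\in\F}\bmo_{\D}(\wX),
\end{equation}
where $\F$ is a finite collection of product dyadic systems
$\D=\D_1\times\cdots\times\D_n$. In one parameter, Mei~\cite{Mei} obtained
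such a theorem with two grids on the circle and $m+1$ grids on the $m$-torus.
Conde~\cite{Con} obtained it with $m+1$ grids on $\R^m$, and Hyt\"onen and
Kairema~\cite{HK} with finitely many systems on a space of homogeneous type.
Li, Pipher and Ward~\cite{LPW} treated Euclidean product spaces, using $2^n$
systems for a product of $n$ lines. The general case is due to Kairema, Li,
Pereyra and Ward \cite[Theorems 6.1 and 6.2]{KLPW}. Their collection has
$T_1\cdots T_n$ members, where $T_i$ is the number of adjacent systems that
\cite{HK} provides on $X_i$. The continuous product spaces were introduced in
this generality in \cite{HLW}, and are studied further in \cite{HLPW,HYZ}.

All these structure theorems rest on a covering property: each ball lies in a
cube of comparable size from one of the systems. Conde~\cite{Con} showed that
on $\R^m$ this property requires $m+1$ grids, so it cannot lead to a count
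that is independent of the dimension. To get such a count we must deal with
two difficulties. First, some balls will be cut by every one of our systems,
and the atoms living on them must be taken apart. Second, the systems must be
built without translations, in a space that may have gaps and isolated points
at all scales.

Here is a fuller account of the three parts.

(1) A family of dyadic systems is linked if, roughly, one can cross any wall
of one system without crossing a wall of any other. We show that every space
of homogeneous type carries linked families of every finite size
(Theorem~\ref{thm:linked}). As in the random constructions of \cite{HK,AH}, we
vary the tree that defines the cubes. Here only a few parents are changed, and
they are chosen deterministically.

(2) Given a linked family, we write the identity as a sum of linear operators,
each of which maps $H^1(X)$ into all but at most one of the dyadic Hardy
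spaces (Theorem~\ref{thm:split}). The operators are made from corrections that
carry mass across a wall. These corrections are relatives of the special atoms
of Abu-Shammala and Torchinsky~\cite{AT}.

(3) Let $\kappa$ be the number of factors $X_i$ that are not uniformly
disconnected (Definition~\ref{def:ud}). Our main result,
Theorem~\ref{thm:main}, states that
\[
  \text{\emph{for either identity in \eqref{eq:structure}, the least possible
  size of $\F$ is $\kappa+1$.}}
\]
Thus $n+1$ systems are always enough. Two systems suffice for one-parameter
$\bmo$ on every space of homogeneous type, including $\R^m$. On
$\R^{m_1}\times\cdots\times\R^{m_n}$ the optimal number is $n+1$. The last
step of the upper bound is the pigeonhole argument of Mei~\cite{Mei}, applied
to the $n$ parameters instead of the coordinates. (Applied to the coordinates,
it covers products of balls using $m_1+\cdots+m_n+1$ systems.) We also
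characterize the collections, formed from given linked families, for which
\eqref{eq:structure} holds (Theorem~\ref{thm:criterion}). For weights we
reduce the $T_1\cdots T_n$ systems of \cite[Theorem 3.2]{KLPW} to two
(Theorem~\ref{thm:weights}).

Intersections of two martingale $\bmo$ spaces also appear in \cite{CMP}, where
the purpose is to produce large endpoint spaces for interpolation. We make no
claim about the pointwise comparison of maximal functions in
\cite[Theorem 3.1]{KLPW}.

The plan is as follows. Section~\ref{sec:cubes} constructs linked families,
and Section~\ref{sec:weights} applies them to weights. In
Section~\ref{sec:split} we split the wavelets. Section~\ref{sec:spaces}
defines the product Hardy and $\bmo$ spaces and proves the properties we need.
The structure theorems and their sharpness are proved in
Section~\ref{sec:main}.

\section{Linked systems of dyadic cubes}\label{sec:cubes}

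Throughout, $(X,\rho,\mu)$ is a space of homogeneous type with at least two
points. Thus $\rho$ is a quasi-metric with constant $A_0$, and $\mu$ is a
Borel measure with $0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$ for all balls. By
Mac\'ias and Segovia~\cite{MS}, there are a metric $d$ and an exponent
$\beta\ge1$ with $\rho\simeq d^\beta$. From now on balls and distances refer
to $d$. This changes the scale parameter of a dyadic system from $\delta$ to
$\delta^{1/\beta}$, and does not change the function classes we study.

Put $V(x,r):=\mu(B(x,r))$, and fix $\sigma>0$ such that
$V(x,\lambda r)\lesssim\lambda^\sigma V(x,r)$ for $\lambda\ge1$. A ball of
radius $\lambda r$ then contains at most $C\lambda^\sigma$ points that are
$r$-separated. Recall that $\mu(X)<\infty$ exactly when $X$ is bounded.
Implicit constants may depend on the spaces, on $n$, and on the parameters of
the dyadic systems and wavelets involved.

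\subsection{Definitions}
A \emph{dyadic system} $\D$ with parameters $\delta\in(0,1)$ and
$0<c_1\le C_1$ is a sequence $(\D_k)_{k\in\Z}$ of partitions of $X$ into Borel
sets, called cubes, such that $\D_{k+1}$ refines $\D_k$ and each $Q\in\D_k$
has a center $z_Q$ with
\[
  B(z_Q,c_1\delta^k)\subset Q\subset B(z_Q,C_1\delta^k).
\]
We write $Q_k(x)$ for the cube of $\D_k$ containing $x$. By doubling, each
cube has boundedly many children, all of measure comparable to its own. The
systems of \cite[Section 2.1]{KLPW} are also required to have nested outer
balls. This holds, with respect to $\rho$, after enlarging the outer constant,
provided $2A_0\delta^\beta\le1$. Our construction allows $\delta$ to be this
small.

\begin{defn}[\cite{DS}]\label{def:ud}
The space $X$ is \emph{uniformly disconnected} if there is an $\eps_0>0$ such
that no finite sequence $x_1,\dots,x_l$ with $x_1\ne x_l$ satisfies
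$d(x_j,x_{j+1})\le\eps_0\,d(x_1,x_l)$ for all $j<l$.
\end{defn}

Ultrametric spaces and the middle-thirds Cantor set are uniformly
disconnected. The space $\Z$ is not, and neither is any space containing a
connected set with more than one point.

\begin{defn}\label{def:linked}
Let $\{\D^t\}_{t\in T}$, $2\le\#T<\infty$, be dyadic systems on $X$ with the
same parameters, and let $\eps>0$. Two distinct cubes $Q,Q'\in\D^t_k$ are
\emph{close} if $d(x,y)\le\eps\delta^k$ for some $x\in Q$ and $y\in Q'$. A
\emph{gate} between distinct cubes $Q,Q'\in\D^t_k$ is a pair of balls
$W\subset Q$ and $W'\subset Q'$ of radius $\eps\delta^k$ such that, for each
$s\in T\setminus\{t\}$, the set $W\cup W'$ lies in a single cube of $\D^s_k$.

The family is \emph{linked} if there are $\eps>0$, an integer $L$ and a point
$x_0\in X$ such that the following hold for all $t$ and $k$.
\begin{itemize}
\item[(L1)] The ball $B(x_0,\eps\delta^k)$ lies in a single cube of $\D^t_k$.
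\item[(L2)] If $Q,Q'\in\D^t_k$ are close, there are cubes
$Q=Q^0,Q^1,\dots,Q^l=Q'$ in $\D^t_k$, with $l\le L$, such that there is a gate
between any two consecutive ones.
\end{itemize}
A linked family is \emph{separated} if no two cubes are close.
\end{defn}

\begin{thm}\label{thm:linked}
For each finite set $T$ with $\#T\ge2$, there is a linked family
$\{\D^t\}_{t\in T}$ on $X$. If $X$ is uniformly disconnected, the family can
be taken to be separated.
\end{thm}

\begin{remark}\label{rem:euclid}
On $\R^m$ there are explicit linked families, essentially the grids of
\cite{Mei,Con}. Let $q\ge3$ be odd. For $1\le t\le q-1$ and $k\in\Z$, choose
$a^t_k\in\{1,\dots,q-1\}$ with $a^t_k\equiv2^kt\pmod q$, and let
\[
  \D^t_k:=\big\{2^{-k}\big([0,1)^m+j+q^{-1}a^t_k(1,\dots,1)\big):
  j\in\Z^m\big\}.
\]
Parallel walls of generation $k$ from different grids are at least $2^{-k}/q$
apart, and all walls are at least that far from the origin. So every face of a
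cube contains the center of a ball of radius $2^{-k}/(2q)$ that meets no other
wall, and this ball contains a gate. Hence any two or more of these grids are
linked, with $\eps=1/(4q)$ and $L=m$.
\end{remark}

\subsection{From trees to cubes}
Fix $x_0\in X$ and $0<\delta\le1/24$. For each $k\in\Z$, let $Z_k$ be a
maximal $\delta^k$-separated set containing $x_0$, with a fixed enumeration.
Call a map $\pi_k\colon Z_{k+1}\to Z_k$ \emph{admissible} if
$d(v,\pi_kv)\le2\delta^k$ for all $v$, and $\pi_kv=z$ whenever $z\in Z_k$ and
$d(v,z)<\delta^k/4$. The next lemma is a variant of \cite[Theorem 2.2]{HK}.

\begin{lemma}\label{lem:tree}
Given admissible maps $\pi_k$, $k\in\Z$, there is a dyadic system
$\D_k=\{Q^k_z:z\in Z_k\}$ such that $Q^{k+1}_v\subset Q^k_{\pi_kv}$ and
$B(z,\delta^k/8)\subset Q^k_z\subset B(z,3\delta^k)$.
\end{lemma}

\begin{proof}
For $z\in Z_k$ and $j\ge k$, let $F^{k,j}_z$ be the union of the balls
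$B(v,3\delta^j)$ over those $v\in Z_j$ with $\pi_k\cdots\pi_{j-1}v=z$. Since
$B(v,3\delta^{j+1})\subset B(\pi_jv,3\delta^j)$, these sets decrease in $j$.
Let $F^k_z\subset B(z,3\delta^k)$ be their intersection. For each $j$, a given
point $x$ lies in some $F^{k,j}_z$, and only finitely many $z$ can occur. One
of them occurs for infinitely many $j$, so the sets $F^k_z$ cover $X$. The
same argument gives $F^k_z=\bigcup_{\pi_kv=z}F^{k+1}_v$.

Let $z_0(x)$ be the first $z\in Z_0$ with $x\in F^0_z$. For $k<0$ put
$z_k(x):=\pi_kz_{k+1}(x)$. For $k>0$ let $z_k(x)$ be the first $v\in Z_k$ with
$\pi_{k-1}v=z_{k-1}(x)$ and $x\in F^k_v$. The Borel sets
$Q^k_z:=\{x:z_k(x)=z\}\subset F^k_z$ form nested partitions. If
$d(x,z)<\delta^k/8$, then
$d(z_{k+1}(x),z)<3\delta^{k+1}+\delta^k/8\le\delta^k/4$. Admissibility then
gives $z_k(x)=z$.
\end{proof}

\subsection{Construction of linked families}
\begin{proof}[Proof of Theorem~\ref{thm:linked}]
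Let $M$ bound the number of $r$-separated points in a ball of radius $4r$, for
all $r>0$. Put $N:=M^2\,\#T$ and take $\delta\le1/(1000N)$. We fix $k$ and
define admissible maps $\pi^t=\pi^t_k$ for $t\in T$. In Steps 1 and 2,
distances are measured in units of $\delta^k$.

\emph{Step 1: default parents.} Make $Z_{k+1}$ into a graph by declaring $v$
and $v'$ adjacent when $d(v,v')\le7\delta$. Call a connected component
\emph{small} if its diameter is at most $1/8$, and \emph{large} otherwise.
Define $p\colon Z_{k+1}\to Z_k$ as follows. On a small component $K$, let $p$
be constant, equal to a point of $Z_k$ nearest to $K$. For $v$ in a large
component, let $p(v)$ be a point of $Z_k$ nearest to $v$. Then
$d(v,p(v))<9/8$. If $d(v,z)<1/4$ with $z\in Z_k$, then every other point of
$Z_k$ is farther than $3/4$ from $v$, and farther than $5/8$ from the
component of $v$ if that component is small. So $p(v)=z$, and $p$ is
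admissible.

Call an ordered pair $(z,z')$ of distinct points of $Z_k$ a \emph{contact} if
$z=p(v)$ and $z'=p(v')$ for some adjacent $v,v'$. Fix such $v,v'$ for each
contact. They lie in a large component, so $d(v,z)=\dist(v,Z_k)<1$ and
\[
  d(v,z')\le7\delta+d(v',z')\le7\delta+d(v',z)\le14\delta+d(v,z).
\]
Since $d(z,z')\ge1$, it follows that $\dist(v,Z_k)\ge1/2-7\delta$.

\emph{Step 2: reassigned points.} Let $Y(z,z')$ be the set of points joined to
$v$ by a path with at most $N$ edges. Its diameter is at most $14N\delta<1/8$.
It is therefore not the whole component, and so it has more than $N$ elements.
Each $u\in Y(z,z')$ satisfies $d(u,v)\le1/100$, whence
\begin{equation}\label{eq:spare}
  d(u,z)<2,\qquad d(u,z')<2,\qquad \dist(u,Z_k)>1/4.
\end{equation}
If $Y(z_1,z_1')$ meets $Y(z,z')$, then $z_1,z_1'\in B(z,4)$, and this happens
for at most $M^2$ contacts $(z_1,z_1')$. Enumerate the triples $(t,z,z')$ with
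$t\in T$ and $(z,z')$ a contact. Choosing one point at a time, we obtain
\emph{distinct} points $u(t,z,z')\in Y(z,z')$, since at each stage fewer than
$N$ points of $Y(z,z')$ have been used. For $u=u(t,z,z')$ define
\[
  \pi^t(u):=z',\qquad \pi^s(u):=z\quad(s\ne t).
\]
At all other points let $\pi^s:=p$ for every $s$. By \eqref{eq:spare}, all
these maps are admissible.

\emph{Step 3: verification.} Let $\D^t=\{Q^{t,k}_z\}$ be the system that
Lemma~\ref{lem:tree} associates to $(\pi^t_k)_{k\in\Z}$, and let
$\eps:=\delta/8$. Property (L1) holds because $x_0\in Z_k$. Given a contact
$(z,z')$ and $u=u(t,z,z')$, put $W:=B(z,\eps\delta^k)$ and
$W':=B(u,\eps\delta^k)$. For every $s$ we have $W\subset Q^{s,k}_z$ and
$W'\subset Q^{s,k+1}_u\subset Q^{s,k}_{\pi^s(u)}$. Hence $(W,W')$ is a gate
between $Q^{t,k}_z$ and $Q^{t,k}_{z'}$.

Regard the contacts as the edges of a graph on $Z_k$. The map $p$ sends
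adjacent points to points at graph distance at most $1$. Consequently
$\pi^t(u)$ is within graph distance $N+1$ of $p(u)$, for every $u\in Z_{k+1}$.
If two cubes of $\D^t_k$ are close, they have children whose centers $u,u'$
are adjacent. Their own centers $\pi^t(u)$ and $\pi^t(u')$ are then within
graph distance $2N+3$. This proves (L2) with $L=2N+3$.

Finally, suppose $X$ is uniformly disconnected, and require also
$56\delta\le\eps_0$. Then there are no large components, and hence no
contacts. By the preceding paragraph, no two cubes are close.
\end{proof}

\section{A dyadic structure theorem for weights}\label{sec:weights}

We state the result first and recall the definitions afterwards.

\begin{thm}\label{thm:weights}
For $1\le i\le n$, let $\{\D^0_i,\D^1_i\}$ be a linked family on $X_i$. Each
of the following product classes on $\wX$ is the intersection of its dyadic
versions for the two systems $\D^0_1\times\cdots\times\D^0_n$ and
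$\D^1_1\times\cdots\times\D^1_n$: the doubling weights, $A_p$ for
$1\le p\le\infty$, and $RH_p$ for $1\le p\le\infty$. The continuous constant
is bounded in terms of the two dyadic constants, and conversely.
\end{thm}

A weight $\om$ on $X$ is \emph{doubling} if $\om\,d\mu$ is a doubling measure.
It is \emph{dyadic doubling} if $0<\om(Q)\le C\om(Q')<\infty$ whenever $Q'$ is
a child of $Q$. Write $\langle\cdot\rangle_E$ for the $\mu$-average over $E$,
and put $v:=\om/\langle\om\rangle_E$. For $1<p<\infty$, the conditions $A_1$,
$A_p$, $A_\infty$, $RH_1$, $RH_p$ and $RH_\infty$ say respectively that
\[
  \esssup_Ev^{-1},\quad \langle v^{-1/(p-1)}\rangle_E,\quad
  \langle\log^+v^{-1}\rangle_E,\quad \langle v\log^+v\rangle_E,\quad
  \langle v^p\rangle_E,\quad \esssup_Ev
\]
is bounded uniformly over balls $E$, or over cubes $E$ in the dyadic case.
(Using $\log^+$ in place of $\log$ changes the averages by at most $1$.) We
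include doubling, respectively dyadic doubling, in the definition of each
class. This is automatic for $A_p$, and it is used for $RH_p$ in \cite{KLPW}
as well. As in \cite{KLPW}, a weight on $\wX$ belongs to a product class if it
belongs to the one-parameter class in each variable, uniformly for almost all
values of the other variables.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
By the definition of the product classes we may take $n=1$. Let $[\om]_E$
denote any one of the six quantities above. Suppose $E$ is covered by
boundedly many sets $E_j$ with $\mu(E_j)\simeq\mu(E)$ and
$\om(E_j)\simeq\om(E)$. The corresponding functions $v$ then differ by bounded
factors, so
\begin{equation}\label{eq:compare}
  [\om]_E\lesssim1+\max_j\,[\om]_{E_j}.
\end{equation}
Each cube lies between two balls of comparable radii. Hence a doubling weight
is dyadic doubling, and by \eqref{eq:compare} each class is contained in its
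dyadic versions.

Conversely, let $\om$ be dyadic doubling for $\D^0$ and $\D^1$. Suppose $Q$ is
a cube of generation $k$ in either system, and $W$ is a ball centered in $Q$
of radius $\gtrsim\delta^k$. Then $W$ contains a descendant of $Q$ boundedly
many generations down, so $\om(Q)\lesssim\om(W)$. If $(W,W')$ is a gate
between $Q,Q'\in\D^0_k$, and $W\cup W'\subset Q''\in\D^1_k$, we therefore have
\[
  \om(Q)\lesssim\om(W)\le\om(Q'')\lesssim\om(W')\le\om(Q').
\]
By symmetry and (L2), close cubes of $\D^0_k$ have comparable $\om$-measure.

Given $B(x,r)$, take the largest $k$ with $2r\le\eps\delta^k$. Boundedly many
cubes of $\D^0_k$ meet $B(x,2r)$, and each is equal or close to $Q_k(x)$. Thus
\[
  \om(B(x,2r))\lesssim\om(Q_k(x))\lesssim\om(B(x,r)).
\]
So $\om$ is doubling, and each of these cubes has $\mu$-measure and
$\om$-measure comparable to those of $B(x,r)$. Now \eqref{eq:compare} bounds
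$[\om]_{B(x,r)}$ by the dyadic constant.
\end{proof}

\section{Haar functions, and a splitting of the wavelets}\label{sec:split}

\subsection{Set-up}
Let $L^2_0(X)$ be $L^2(X)$ if $X$ is unbounded, and the subspace of functions
with integral zero if $X$ is bounded. We use two kinds of orthonormal bases of
$L^2_0(X)$.

Let $\D$ be a dyadic system. For each $Q\in\D_k$, choose a real orthonormal
basis of the functions that vanish off $Q$, are constant on its children, and
have integral zero. These are the \emph{Haar functions} $h$ of generation $k$
on $Q$, and we put $E_h:=Q$. Since $\mu(Q_k(x))\to\mu(X)$ as $k\to-\infty$,
martingale convergence shows that together they form an orthonormal basis of
$L^2_0(X)$; see \cite[Section 4]{KLPW}.

The second basis is that of Auscher and Hyt\"onen. We state their theorem in
terms of $d$, and weaken their exponential decay to polynomial decay.

\begin{thm}[{\cite[Theorem 7.1]{AH}}]\label{thm:AH}
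There are constants $\delta_0\in(0,1)$, $\eta\in(0,1]$ and $c>0$, and an
orthonormal basis $\Psi$ of $L^2_0(X)$ consisting of real functions with
integral zero, with the following properties. Each $\psi\in\Psi$ has a scale
$r_\psi\in\{\delta_0^k:k\in\Z\}$ and a center $y_\psi$. Distinct wavelets of
the same scale $r$ have centers at least $cr$ apart. Put
$V_\psi:=V(y_\psi,r_\psi)$ and
$\Theta_\psi(x):=(1+d(x,y_\psi)/r_\psi)^{-N}$. Then for every $N>0$,
\begin{align}
  V_\psi^{1/2}|\psi(x)|&\le C_N\Theta_\psi(x),\label{eq:size}\\
  V_\psi^{1/2}|\psi(x)-\psi(x')|&\le
  C_N\Big(\frac{d(x,x')}{r_\psi}\Big)^\eta
  \big(\Theta_\psi(x)+\Theta_\psi(x')\big).\label{eq:holder}
\end{align}
\end{thm}

Let $E_\psi$ be the cube attached to $\psi$ in \cite{HLW,KLPW}. We use only
that $E_\psi\subset B(y_\psi,Cr_\psi)$ and $\mu(E_\psi)\simeq V_\psi$. For
either kind of basis $\B$, the square function is
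\begin{equation}\label{eq:square}
  S_\B f:=\Big(\sum_{b\in\B}|\langle f,b\rangle|^2\,
  \frac{1_{E_b}}{\mu(E_b)}\Big)^{1/2}.
\end{equation}
Thus $\|S_\B f\|_2=\|f\|_2$ on $L^2_0(X)$. For the Haar basis of $\D$ we write
$S_\D$. The rest of this section proves the following theorem.

\begin{thm}\label{thm:split}
Let $\{\D^t\}_{t\in T}$ be a linked family on $X$, and let
$T^*:=T\cup\{*\}$, where $*$ is an extra symbol. There are bounded linear
operators $U_s$ on $L^2_0(X)$, $s\in T^*$, whose sum is the identity, such
that
\[
  \|S_{\D^t}(U_sf)\|_1\lesssim\|S_\Psi f\|_1
  \qquad(t\in T,\ s\in T^*,\ s\ne t)
\]
for all finite linear combinations $f$ of wavelets. If the family is
separated, then $U_s=0$ for all $s\in T$.
\end{thm}

\subsection{Splitting a bump}
A \emph{$(y,R)$-bump} is a function $u$ that vanishes off $B(y,R)$ and
satisfies $|u|\le1$ and $|u(x)-u(x')|\le(d(x,x')/R)^\eta$. We use the
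Lipschitz cutoffs
\[
  \theta_{y,R}(x):=\min\{1,\,(2-d(x,y)/R)_+\},
\]
which equal $1$ on $B(y,R)$ and vanish off $B(y,2R)$. Fix $\gamma:=3\sigma+2$.
The first lemma is the usual decomposition of a molecule, as in \cite{CW}.

\begin{lemma}\label{lem:molecule}
Each wavelet can be written as $\psi=V_\psi^{-1/2}\sum_{j\ge0}u_{\psi,j}$,
with convergence in $L^1$ and $L^2$, where $u_{\psi,j}$ has integral zero and
is $C2^{-j\gamma}$ times a $(y_\psi,2^{j+1}r_\psi)$-bump.
\end{lemma}

\begin{proof}
Put $\varphi:=V_\psi^{1/2}\psi$, $\theta_j:=\theta_{y_\psi,2^jr_\psi}$ and
$\lambda_j:=\int\theta_j\varphi\big/\!\int\theta_j$ for $j\ge0$, and set
$\theta_{-1}:=0$, $\lambda_{-1}:=0$. Since $\int\varphi=0$, we have
$\int\theta_j\varphi=-\int(1-\theta_j)\varphi$. So \eqref{eq:size} and
doubling give $|\lambda_j|\lesssim2^{-j\gamma}$. Define
\[
  u_{\psi,j}:=(\theta_j-\theta_{j-1})\varphi
  -\lambda_j\theta_j+\lambda_{j-1}\theta_{j-1}.
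\]
This function has integral zero, and the partial sums
$\theta_J\varphi-\lambda_J\theta_J$ converge to $\varphi$ in $L^1$ and $L^2$.
For $j\ge1$, the factor $\theta_j-\theta_{j-1}$ vanishes on
$B(y_\psi,2^{j-1}r_\psi)$. The bump estimates therefore follow from
\eqref{eq:size} and \eqref{eq:holder} with $N=\gamma+1$.
\end{proof}

The next lemma is where the gates are used.

\begin{lemma}\label{lem:bump}
Let $u$ be a $(y,R)$-bump with integral zero, and let $k$ be the largest
integer with $R\le\eps\delta^k$. Then $u=\sum_{s\in T^*}u^s$, where each $u^s$
is $C$ times a $(y,CR)$-bump and
\begin{equation}\label{eq:cancel}
  \int_Qu^s\,d\mu=0\qquad\text{for all }Q\in\D^t_k
  \text{ and all }t\in T\setminus\{s\}.
\end{equation}
If the family is separated, then $u^s=0$ for all $s\in T$.
\end{lemma}

\begin{proof}
For a ball $W=B(z,\eps\delta^k)$, let $\phi_W$ be the multiple of
$\theta_{z,\eps\delta^k/2}$ with integral $1$. It vanishes off $W$. Fix
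$s\in T$, and let $Q_y\in\D^s_k$ contain $y$. Let $\mathcal Q$ be the set of
the other cubes of $\D^s_k$ that meet $B(y,R)$. There are boundedly many of
them, and each is close to $Q_y$.

For $Q\in\mathcal Q$, choose by (L2) a chain from $Q$ to $Q_y$, with
successive gates $(W_1,W_1'),\dots,(W_l,W_l')$, and put
\[
  \phi_Q:=\sum_{j=1}^l(\phi_{W_j}-\phi_{W_j'}).
\]
By telescoping, $\phi_Q$ has integral $1$ over $Q$, integral $-1$ over $Q_y$,
and integral $0$ over every other cube of $\D^s_k$. By the definition of a
gate, it has integral $0$ over every cube of $\D^t_k$ with $t\ne s$. The two
balls of a gate lie in a common cube of generation $k$, and
$\delta^k\simeq R$. So all the balls used lie in $B(y,CR)$, and by doubling
$V(y,R)\phi_Q$ is $C$ times a $(y,CR)$-bump. Define
\[
  u^s:=\sum_{Q\in\mathcal Q}\Big(\int_Qu\,d\mu\Big)\phi_Q
  \quad(s\in T),\qquad u^*:=u-\sum_{s\in T}u^s.
\]
The bump estimates hold because $|\int_Qu|\le V(y,R)$, and \eqref{eq:cancel}
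holds for $s\in T$. Since $\int u=0$, the functions $u^s$ and $u$ have the
same integral over every cube of $\D^s_k$, including $Q_y$. This gives
\eqref{eq:cancel} for $u^*$. In a separated family, $\mathcal Q$ is empty.
\end{proof}

\subsection{The square function estimate}
We use the Fefferman--Stein inequality for the Hardy--Littlewood maximal
operator $\mathcal M$ on $X$; see \cite{GLY}. It states that for
$1<q,r<\infty$,
\begin{equation}\label{eq:FS}
  \Big\|\Big(\sum_j(\mathcal Mg_j)^q\Big)^{1/q}\Big\|_r
  \lesssim\Big\|\Big(\sum_j|g_j|^q\Big)^{1/q}\Big\|_r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Apply Lemma~\ref{lem:bump} to each $u_{\psi,j}$. This gives functions
$u^s_{\psi,j}$ and a generation $k(\psi,j)$ with
$\delta^{k(\psi,j)}\simeq2^jr_\psi$. Define
$U_s\psi:=V_\psi^{-1/2}\sum_ju^s_{\psi,j}$, and extend linearly. The series
converges in $L^1$ and $L^2$ to an element of $L^2_0(X)$, and
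$\sum_sU_s\psi=\psi$. We claim that for finite sums $f=\sum c_\psi\psi$,
\begin{equation}\label{eq:claim}
  \|S_{\D^t}(U_sf)\|_p\lesssim\|S_\Psi f\|_p\qquad(t\ne s,\ p=1,2).
\end{equation}
Since $\#T\ge2$, the case $p=2$ shows that each $U_s$ is bounded on
$L^2_0(X)$. So the theorem follows from the claim.

Fix $t\ne s$ and $j\ge0$, and put
$f_j:=\sum_\psi c_\psi V_\psi^{-1/2}u^s_{\psi,j}$. Let $S_l$ be the part of
$S_{\D^t}$ formed from the Haar functions of generation $l$, so that
$S_{\D^t}^2=\sum_lS_l^2$. Write $k=k(\psi,j)$. If $l<k$, then
$S_lu^s_{\psi,j}=0$ by \eqref{eq:cancel}. If $l\ge k$, then on each
$Q\in\D^t_l$ Bessel's inequality bounds $S_lu^s_{\psi,j}$ by the oscillation
of $u^s_{\psi,j}$ over $Q$. Hence
\[
  S_lu^s_{\psi,j}\lesssim2^{-j\gamma}\delta^{(l-k)\eta}\,1_{B_\psi},
  \qquad B_\psi:=B(y_\psi,C2^jr_\psi).
\]
It follows that
\[
  S_lf_j\lesssim2^{-j\gamma}\sum_{k\le l}\delta^{(l-k)\eta}F_k,\qquad
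  F_k:=\sum_{\psi:\,k(\psi,j)=k}|c_\psi|V_\psi^{-1/2}1_{B_\psi}.
\]
Only boundedly many scales $r_\psi$ occur in $F_k$, so at most $C2^{j\sigma}$
of its balls contain any given point. Young's inequality for sequences and the
Cauchy--Schwarz inequality now give
\[
  S_{\D^t}f_j\lesssim2^{-j\gamma}\Big(\sum_kF_k^2\Big)^{1/2}
  \lesssim2^{-j\gamma+j\sigma/2}
  \Big(\sum_\psi|c_\psi|^2V_\psi^{-1}1_{B_\psi}\Big)^{1/2}.
\]
On $B_\psi$ we have $\mathcal M1_{E_\psi}\gtrsim2^{-j\sigma}$. With
$g_\psi:=(|c_\psi|^2/\mu(E_\psi))^{1/4}1_{E_\psi}$, we obtain
\[
  S_{\D^t}f_j\lesssim2^{-j(\gamma-5\sigma/2)}
  \Big(\sum_\psi(\mathcal Mg_\psi)^4\Big)^{1/2}.
\]
Note that $(\sum_\psi g_\psi^4)^{1/2}=S_\Psi f$. So \eqref{eq:FS} with $q=4$
and $r=2p$ yields
$\|S_{\D^t}f_j\|_p\lesssim2^{-j(\gamma-5\sigma/2)}\|S_\Psi f\|_p$. Summing
over $j$ proves \eqref{eq:claim}.
\end{proof}

\section{Definitions and properties of $H^1(\wX)$ and $\bmo(\wX)$}
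\label{sec:spaces}

Let $\wX=X_1\times\cdots\times X_n$ carry the product measure $\mu$. Given a
Haar or wavelet basis $\B_i$ on each $X_i$, let $\B$ consist of the products
$b=b_1\otimes\cdots\otimes b_n$, and put
$E_b:=E_{b_1}\times\cdots\times E_{b_n}$. Then $\B$ is an orthonormal basis of
the Hilbert tensor product $L^2_0(\wX)$ of the spaces $L^2_0(X_i)$. Define
$S_\B$ by \eqref{eq:square}.

\begin{defn}\label{def:H1}
The space $H^1_\B$ consists of the series $f=\sum_{b\in\B}c_bb$ with
$\|f\|_{H^1_\B}:=\|S_\B f\|_1<\infty$, where $\langle f,b\rangle$ means $c_b$.
We write $H^1(\wX)$ when all the $\B_i$ are wavelet bases. We write
$H^1_\D(\wX)$ when they are the Haar bases of a product system
$\D=\D_1\times\cdots\times\D_n$.
\end{defn}

This is a Banach space in which the finite sums are dense, and
$\|f_1\otimes\cdots\otimes f_n\|_{H^1_\B}=\prod_i\|f_i\|_{H^1_{\B_i}}$. We
identify $g\in L^2_0(\wX)$ with its expansion. Proposition~\ref{prop:basic}
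will realize $H^1_\B$ as a subspace of $L^1(\wX)$, and sums of Hardy spaces
are taken there.

\subsection{Reduction to one parameter}
Treil~\cite{Tre} used vector-valued one-parameter estimates to compare product
$H^1$ with its dyadic version. We use a standard randomization in the same
spirit.

\begin{lemma}\label{lem:tensor}
Let $(Y_i,Y)$ be $(H^1_{\B_i'},H^1_{\B'})$, or $(L^1(X_i),L^1(\wX))$, or
$(\C,\C)$, with the same choice for all $i$. Suppose
$U_i\colon\operatorname{span}\B_i\to Y_i$ is linear and
$\|U_if\|_{Y_i}\le K_i\|f\|_{H^1_{\B_i}}$. Then
$U_1\otimes\cdots\otimes U_n$ extends to an operator from $H^1_\B$ to $Y$ of
norm at most $C_nK_1\cdots K_n$.
\end{lemma}

\begin{proof}
Let $(\xi_b)_{b\in\B_i}$ be independent random signs on a probability space
$\Omega_i$. Define $J_ib:=\xi_b\otimes\mu_i(E_b)^{-1/2}1_{E_b}$ in
$L^1(\Omega_i\times X_i)$. By Khintchine's inequality and its $n$-fold version
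\cite[Appendix D]{St}, the maps $J_i$ and $J_1\otimes\cdots\otimes J_n$ extend
to isomorphic embeddings of $H^1_{\B_i}$ and $H^1_\B$ into $L^1$ spaces, with
constants depending only on $n$. The same applies to $\B_i'$ and $\B'$, while
the other two targets are already $L^1$ spaces.

So it suffices to bound, on algebraic tensor products, a tensor product of
bounded operators from subspaces of $L^1$ spaces into $L^1$ spaces. Apply the
operators one at a time. When all variables but the $i$th are frozen, a finite
sum of elementary tensors lies in the domain of the $i$th operator. Use the
bound for that operator, and integrate over the frozen variables.
\end{proof}

An \emph{atom} on $X$ is a function $a$ that vanishes off a ball $B$ and
satisfies $\int a=0$ and $\|a\|_2\le\mu(B)^{-1/2}$. A \emph{$\D$-atom} is
defined in the same way, with a cube of $\D$ in place of $B$. It is a bounded
multiple of an atom. The following facts are well known, and we include the
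short proofs.

\begin{lemma}\label{lem:atoms}
Let $\D$ be a dyadic system on $X$.
\begin{itemize}
\item[(a)] Every $\D$-atom $a$ satisfies $\|S_\D a\|_1\le1$. Every finite Haar
sum $f$ is a finite sum $\sum\lambda_ja_j$, where the $a_j$ are $\D$-atoms and
$\sum|\lambda_j|\lesssim\|S_\D f\|_1$.
\item[(b)] Every atom $a$ satisfies $\|S_\Psi a\|_1\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $S_\D a$ vanishes off the cube of $a$, so the first assertion
follows from the Cauchy--Schwarz inequality. For the second, let
$G_j:=\{S_\D f>2^j\}$. Each cube $Q$ carrying a nonzero coefficient of $f$
satisfies $\mu(Q\cap G_j)>\mu(Q)/2\ge\mu(Q\cap G_{j+1})$ for exactly one $j$.
Let $\mathcal Q_j$ be the set of these cubes. For $P$ maximal in
$\mathcal Q_j$, let $f_{j,P}$ be the part of $f$ carried by the cubes of
$\mathcal Q_j$ inside $P$. Then
\[
  \|f_{j,P}\|_2^2\le2\int_{P\setminus G_{j+1}}(S_\D f)^2\,d\mu
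  \le2^{2j+3}\mu(P),
\]
so $f_{j,P}$ is $2^{j+2}\mu(P)$ times a $\D$-atom. Finally,
$\sum_{j,P}2^j\mu(P)\le2\sum_j2^j\mu(G_j)\lesssim\|S_\D f\|_1$.

(b) Let $a$ be an atom on $B(z,r)$. Consider first the wavelets with
$r_\psi\le r$ and $d(y_\psi,z)\le2r$. Their part of $S_\Psi a$ vanishes off
$B(z,Cr)$ and has $L^2$ norm at most $\|a\|_2$, so its $L^1$ norm is bounded.
The other wavelets contribute at most
$C\sum V_\psi^{1/2}|\langle a,\psi\rangle|$. For $N>\sigma+1$, the separation
of the centers gives
\[
  \sum_{r_\psi=\tau,\ d(x,y_\psi)\ge\lambda\tau}\Theta_\psi(x)
  \lesssim(1+\lambda)^{-1}\qquad(x\in X,\ \lambda\ge0).
\]
Recall that $\|a\|_1\le1$. By \eqref{eq:size}, a scale $\tau\le r$ contributes
at most $C\tau/r$. By \eqref{eq:holder} and $\int a=0$, a scale $\tau>r$
contributes at most $C(r/\tau)^\eta$. Both bounds are summable over the
scales.
\end{proof}

\subsection{The Hardy spaces}
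Let $\T$ be the space of functions $g\in L^2(\wX)$ with bounded support such
that $\int g\,d\mu_i=0$ almost everywhere, for each $i$. It contains all
finite Haar sums.

\begin{prop}\label{prop:basic}
Let $\D$ be any product dyadic system on $\wX$.
\begin{itemize}
\item[(a)] Each series in $H^1_\B$ converges in $L^1(\wX)$. Its sum $f$
satisfies $\|f\|_1\lesssim\|f\|_{H^1_\B}$ and $c_b=\int fb\,d\mu$.
\item[(b)] $H^1_\D(\wX)\subset H^1(\wX)$, and the inclusion is bounded.
\item[(c)] Suppose each $\D_i$ satisfies \textup{(L1)}. Then each $g\in\T$
vanishes off some rectangle $P\in\D$, its Haar expansion involves only
rectangles inside $P$, and $\|g\|_{H^1_\D}\le\mu(P)^{1/2}\|g\|_2$.
\item[(d)] $\T$ is a dense subspace of $H^1(\wX)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $n=1$. Lemma~\ref{lem:atoms}(a) gives $\|f\|_1\lesssim\|S_\D f\|_1$
for finite Haar sums, and Fatou's lemma extends this to $f\in L^2_0(X)$.
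Combining this with Theorems~\ref{thm:linked} and~\ref{thm:split}, we get
$\|f\|_1\le\sum_s\|U_sf\|_1\lesssim\|S_\Psi f\|_1$ for finite wavelet sums.
Lemma~\ref{lem:tensor} gives the inequality for all $n$. The formula for $c_b$
follows because $b$ is bounded.

(b) By Lemma~\ref{lem:atoms}, the identity map on finite Haar sums is bounded
from $H^1_{\D_i}(X_i)$ to $H^1(X_i)$. Apply Lemma~\ref{lem:tensor}. By (a),
the resulting operator is the inclusion.

(c) By (L1), every bounded set lies in a rectangle $P\in\D$. Suppose $E_h$ is
not contained in $P$. Then some factor of $h$ is constant on the corresponding
side of $P$, so $\langle g,h\rangle=0$. Hence $S_\D g$ vanishes off $P$, and
the Cauchy--Schwarz inequality applies.

(d) We have $\T\subset H^1(\wX)$ by (b), (c) and Theorem~\ref{thm:linked}. By
Lemma~\ref{lem:atoms}(b), the series in Lemma~\ref{lem:molecule} converges
absolutely in $H^1(X_i)$. So each product wavelet lies in the closure of~$\T$.
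\end{proof}

These are the Hardy spaces of \cite{HLW,KLPW}. Indeed, the distributions used
there are the sums of their wavelet series \cite[Theorem 3.11]{HLW}, and an
integrable function is determined by its Haar coefficients. For the latter
statement, and throughout, Hardy functions are understood to have integral
zero in any variable whose factor is bounded.

\subsection{The $\bmo$ spaces}
Let $L^2_{\rm loc}$ denote the functions that are square integrable on bounded
subsets of $\wX$.

\begin{defn}
The spaces $\bmo(\wX)$ and $\bmo_\D(\wX)$ consist of the $f\in L^2_{\rm loc}$
for which the respective seminorms
\begin{align*}
  \|f\|_{\bmo}&:=\sup\Big\{\Big|\int fg\,d\mu\Big|:
     g\in\T,\ \|g\|_{H^1}\le1\Big\},\\
  \|f\|_{\bmo_\D}&:=\sup\Big\{\Big|\int fg\,d\mu\Big|:
     g\text{ a finite Haar sum},\ \|g\|_{H^1_\D}\le1\Big\}
\end{align*}
are finite.
\end{defn}

\begin{remark}
These are the usual spaces. By \cite[Theorem 5.9]{KLPW}, $\|f\|_{\bmo_\D}$ is
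comparable to the Carleson norm
\[
  \sup_\Omega\Big(\frac1{\mu(\Omega)}
  \sum_{E_h\subset\Omega}|\langle f,h\rangle|^2\Big)^{1/2},
\]
where $\Omega$ ranges over open sets of finite measure. By
\cite[Section 5]{HLW}, the space defined by the same condition on wavelet
coefficients is the dual of $H^1(\wX)$. Each $f\in\bmo(\wX)$ defines an
element of that dual, by Proposition~\ref{prop:basic}(d). Conversely, let
$\ell$ be in the dual. Fix balls $B_i\subset X_i$, and let $\Gamma$ be the
composition of the maps
$g\mapsto g-\mu_i(B_i)^{-1}1_{B_i}\int g\,d\mu_i$. Then $\Gamma$ fixes $\T$.
By Proposition~\ref{prop:basic}(b) and (c), $\ell\circ\Gamma$ is bounded on
$L^2(E)$ for each bounded set $E$. So $\ell$ is represented on $\T$ by a
function in $L^2_{\rm loc}$.
\end{remark}

To pass from $H^1$ to $\bmo$, we need decompositions that stay inside $\T$.
The next lemma provides them.

\begin{lemma}\label{lem:local}
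Suppose each $\D_i$ satisfies \textup{(L1)}. There are bounded operators
$\Pi_R$ on $L^2(\wX)$, $R>0$, with range in $\T$ and depending only on the
base points in \textup{(L1)}, such that $\Pi_Rg=g$ for each $g\in\T$ once $R$
is large, and
\[
  \|\Pi_Rg\|_{H^1_\D}\lesssim\|g\|_{H^1_\D}
  \qquad\big(g\in H^1_\D\cap L^2_0(\wX)\big),
\]
uniformly in $R$.
\end{lemma}

\begin{proof}
On a single factor, let $\theta:=\theta_{x_0,R}$ and
$\phi:=\theta/\!\int\theta$, and define
$\Pi_Rg:=\theta g-\phi\int\theta g$. Then $\|\Pi_Rg\|_2\le2\|g\|_2$. On $\wX$
take the tensor product of these operators. Only the last assertion needs
proof. The Haar expansion of $g$ converges in both $L^2$ and $H^1_\D$. So by
Lemmas~\ref{lem:tensor} and~\ref{lem:atoms}(a), it suffices to show that
$\|S_\D\Pi_Ra\|_1\lesssim1$ when $n=1$ and $a$ is a $\D$-atom on a cube
$Q\in\D_l$.

Let $k$ be the largest integer with $2R\le\eps\delta^k$, and let
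$P:=Q_k(x_0)$. Then $\theta$ vanishes off $P$, and $\int\theta\simeq\mu(P)$.
If $Q\cap P=\emptyset$, then $\Pi_Ra=0$. If $Q\supset P$, then $\Pi_Ra/2$ is a
$\D$-atom on $P$. Otherwise $Q\subsetneq P$ and $l>k$, and
$\lambda:=\int\theta a$ satisfies $|\lambda|\lesssim\delta^{l-k}$. For
$k\le j\le l$, let $e_j$ be the indicator of the cube of $\D_j$ containing
$Q$, divided by its measure. Then
\[
  \Pi_Ra=(\theta a-\lambda e_l)
  +\lambda\sum_{j=k+1}^l(e_j-e_{j-1})+\lambda(e_k-\phi).
\]
Each expression in parentheses is a bounded multiple of a $\D$-atom. Hence
$\|S_\D\Pi_Ra\|_1\lesssim1+(l-k+1)\delta^{l-k}\lesssim1$.
\end{proof}

\section{Optimal dyadic structure theorems for $H^1(\wX)$ and $\bmo(\wX)$}
\label{sec:main}

Let $I$ be the set of indices $i$ for which $X_i$ is not uniformly
disconnected, and let $\kappa:=\#I$.

\begin{thm}\label{thm:main}
Let $\wX=X_1\times\cdots\times X_n$ be a product of spaces of homogeneous
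type.
\begin{itemize}
\item[(a)] There are product dyadic systems $\D^0,\dots,\D^\kappa$ such that,
with equivalent norms,
\[
  H^1(\wX)=\sum_{t=0}^{\kappa}H^1_{\D^t}(\wX),\qquad
  \bmo(\wX)=\bigcap_{t=0}^{\kappa}\bmo_{\D^t}(\wX).
\]
Moreover, there are bounded linear operators
$P_t\colon H^1(\wX)\to H^1_{\D^t}(\wX)$ with $\sum_tP_tf=f$.
\item[(b)] If $\F$ is any collection of product dyadic systems with
$1\le\#\F\le\kappa$, then both identities in \eqref{eq:structure} fail, even
as equalities of sets.
\end{itemize}
\end{thm}

Part (a) is a special case of the following criterion.

\begin{thm}\label{thm:criterion}
For each $i$, let $\{\D^t_i\}_{t\in T_i}$ be a linked family on $X_i$, which
is separated if $i\notin I$. Let $\Lambda$ be a nonempty subset of
$T_1\times\cdots\times T_n$, and for $\bt\in\Lambda$ put
$\D^\bt:=\D_1^{t_1}\times\cdots\times\D_n^{t_n}$. The following are
equivalent.
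\begin{itemize}
\item[(i)] $H^1(\wX)=\sum_{\bt\in\Lambda}H^1_{\D^\bt}(\wX)$.
\item[(ii)] $\bmo(\wX)=\bigcap_{\bt\in\Lambda}\bmo_{\D^\bt}(\wX)$.
\item[(iii)] For each $\bs\in T_1\times\cdots\times T_n$ there is a
$\bt\in\Lambda$ with $t_i\ne s_i$ for all $i\in I$.
\end{itemize}
When these hold, the norms are equivalent, and the decomposition in
\textup{(i)} is given by bounded linear operators.
\end{thm}

\subsection{Sufficiency}
\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)} and \textup{(ii)}]
Let $U^i_s$, $s\in T_i^*$, be the operators of Theorem~\ref{thm:split} on
$X_i$. For $\bs\in T_1^*\times\cdots\times T_n^*$ put
$U_\bs:=U^1_{s_1}\otimes\cdots\otimes U^n_{s_n}$. These operators are bounded
on $L^2_0(\wX)$, and their sum is the identity.

If $U_\bs\ne0$, then $s_i=*$ for all $i\notin I$. Apply (iii) to $\bs$, with
each $*$ replaced by an arbitrary index. We get $\bt(\bs)\in\Lambda$ that
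differs from $\bs$ in every coordinate. By Theorem~\ref{thm:split} and
Lemma~\ref{lem:tensor}, $U_\bs$ extends from the finite wavelet sums to a
bounded operator from $H^1(\wX)$ to $H^1_{\D^{\bt(\bs)}}(\wX)$. This extension
agrees with $U_\bs$ on $H^1\cap L^2_0$, where wavelet expansions converge in
both norms. Put
\[
  P_\bt:=\sum_{\bs:\ U_\bs\ne0,\ \bt(\bs)=\bt}U_\bs .
\]
Then $\sum_\bt P_\bt f=f$ for finite wavelet sums, and hence for all
$f\in H^1(\wX)$. Together with Proposition~\ref{prop:basic}(b), this proves
(i), with equivalent norms.

Proposition~\ref{prop:basic}(b) also gives
$\|f\|_{\bmo_{\D^\bt}}\lesssim\|f\|_{\bmo}$. For the converse, let $f$ belong
to every $\bmo_{\D^\bt}(\wX)$, and let $g\in\T$. Choose $R$ so that
$\Pi_Rg=g$, and put $g_\bt:=\Pi_RP_\bt g$. By Lemma~\ref{lem:local},
\[
  g=\sum_{\bt\in\Lambda}g_\bt,\qquad g_\bt\in\T,\qquad
  \|g_\bt\|_{H^1_{\D^\bt}}\lesssim\|g\|_{H^1}.
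\]
By Proposition~\ref{prop:basic}(c), the $\D^\bt$-Haar expansion of $g_\bt$
converges in $L^2$ with supports in a fixed bounded set. It also converges in
$H^1_{\D^\bt}$. Therefore
\[
  \Big|\int fg\,d\mu\Big|
  \le\sum_\bt\|f\|_{\bmo_{\D^\bt}}\|g_\bt\|_{H^1_{\D^\bt}}
  \lesssim\max_\bt\|f\|_{\bmo_{\D^\bt}}\,\|g\|_{H^1}.
\]
This proves (ii), with equivalent norms.
\end{proof}

\subsection{Necessity}
The next lemma adapts the one-sided logarithm, which lies in dyadic $\bmo(\R)$
but not in $\bmo(\R)$; see \cite{GJ}.

\begin{lemma}\label{lem:log}
Suppose $X$ is not uniformly disconnected. Let $\D$ be any dyadic system on
$X$, and fix $o\in X$. For each integer $N\ge1$ there are a function $g$ with
$0\le g\le1$ and a function $a\in\T$ such that
\[
  \int ga\,d\mu=1,\qquad \|a\|_{H^1}\le C,\qquad
  \|g\|_{\bmo_\D}\le\frac CN,\qquad
  \|g\|_{L^2(B(o,r))}\le\frac CN\,V(o,2r)^{1/2}
\]
for all $r>0$, where $C$ does not depend on $N$ or $r$.
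\end{lemma}

\begin{proof}
Fix a positive integer $\nu$ with $2C_1\delta^\nu\le c_1/2$. By hypothesis
there is a finite sequence of points whose endpoints are at distance
$\Delta>0$, and whose steps are at most
$c_1\delta^{N\nu+1}\Delta/(16C_1)$. One endpoint, say $v$, is at distance at
least $\Delta/2$ from $o$. Let $k$ be the least integer with
$2C_1\delta^k\le\Delta/4$, and put $Q:=Q_k(v)$ and $l:=k+N\nu$. Then
\begin{equation}\label{eq:far}
  \diam Q\le\Delta/4\le\dist(o,Q).
\end{equation}
The sequence must leave $Q$. So there are $x\in Q$ and $y\notin Q$ with
$d(x,y)\le c_1\delta^l/2$.

Let $k\le j\le l$. We claim that $Q_{j+\nu}(x)\ne Q_j(x)$. Otherwise the
center $z$ of $Q_j(x)$ would satisfy
$d(x,z)<2C_1\delta^{j+\nu}\le c_1\delta^j/2$. This would give
$y\in B(z,c_1\delta^j)\subset Q$, a contradiction. Hence
$Q_j(x)\setminus Q_{j+\nu}(x)$ contains a cube of generation $j+\nu$. By
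doubling, there is a constant $\alpha<1$ with
$\mu(Q_{j+\nu}(x))\le\alpha\,\mu(Q_j(x))$. Define
\[
  g:=\frac1N\sum_{i=0}^{N-1}1_{Q_{k+i\nu}(x)},\qquad
  a:=\frac{1_{Q_l(x)}}{\mu(Q_l(x))}-\frac{1_{Q_l(y)}}{\mu(Q_l(y))}.
\]
We have $g=1$ on $Q_l(x)$ and $g=0$ on $Q_l(y)$, so $\int ga=1$. The function
$a$ is a bounded multiple of an atom on $B(x,C\delta^l)$, so
$\|a\|_{H^1}\le C$ by Lemma~\ref{lem:atoms}(b).

Let $P\in\D$. The indicators in $g$ whose cubes are not strictly contained in
$P$ are constant on $P$. The remaining cubes have geometrically decreasing
measures, so the sum of their indicators has $L^2$ norm at most
$C\mu(P)^{1/2}$. Hence $|\int ga'|\le C/N$ for every $\D$-atom $a'$, and
Lemma~\ref{lem:atoms}(a) gives $\|g\|_{\bmo_\D}\le C/N$. In the same way,
$\|g\|_2\le C\mu(Q)^{1/2}/N$. If $Q$ meets $B(o,r)$, then $Q\subset B(o,2r)$
by \eqref{eq:far}. If it does not, then $g=0$ on $B(o,r)$. The last estimate
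follows.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $\F$ be a finite nonempty collection of product dyadic systems. Suppose
there are dyadic systems $\mathscr E_i$ on $X_i$, $i\in I$, such that each
$\D\in\F$ has $\D_i=\mathscr E_i$ for at least one $i\in I$. Then both
identities in \eqref{eq:structure} fail as equalities of sets.
\end{prop}

\begin{proof}
The hypothesis forces $I\ne\emptyset$. For $i\in I$, let $g_i$ and $a_i$ be
given by Lemma~\ref{lem:log} for $\mathscr E_i$ and $N$. For $i\notin I$, fix
a real test function $a_i$ on $X_i$ with $\|a_i\|_1=1$, and let
$g_i:=\operatorname{sgn}a_i$. Put $g:=g_1\otimes\cdots\otimes g_n$ and
$a:=a_1\otimes\cdots\otimes a_n\in\T$. With constants independent of $N$,
\begin{equation}\label{eq:pair}
  \int ga\,d\mu=1,\qquad \|a\|_{H^1}\le C,\qquad
  \|g\|_{L^2(E)}\le C_E/N\quad\text{for bounded }E\subset\wX.
\end{equation}

Let $\D\in\F$. Since $|g_i|\le1$, Proposition~\ref{prop:basic}(a) shows that
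integration against $g_i$ has norm at most $C$ on $H^1_{\D_i}(X_i)$. For an
index $i$ with $\D_i=\mathscr E_i$, it has norm at most $C/N$. By
Lemma~\ref{lem:tensor},
\begin{equation}\label{eq:small}
  \Big|\int fg\,d\mu\Big|\le\frac CN\,\|f\|_{H^1_\D}
  \qquad(f\in H^1_\D(\wX),\ \D\in\F).
\end{equation}

Suppose the first identity in \eqref{eq:structure} holds. By the open mapping
theorem, $a=\sum_{\D\in\F}f_\D$ with $\sum\|f_\D\|_{H^1_\D}\le C$. Then
\eqref{eq:pair} and \eqref{eq:small} give $1\le C/N$, which is false for large
$N$.

Suppose instead that the second identity holds. The space
$Y:=\bigcap_{\D\in\F}\bmo_\D(\wX)$ is a Fr\'echet space under the seminorms
$\|f\|_{\bmo_\D}$ and $\|f\|_{L^2(E)}$, with $E$ bounded. The functionals
$f\mapsto\int fu\,d\mu$, for $u\in\T$ with $\|u\|_{H^1}\le1$, are continuous
on $Y$. By assumption they are pointwise bounded. The Banach--Steinhaus
theorem gives a constant $C$ and a bounded set $E$ such that
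\[
  \|f\|_{\bmo}\le C\Big(\max_{\D\in\F}\|f\|_{\bmo_\D}+\|f\|_{L^2(E)}\Big)
  \qquad(f\in Y).
\]
Take $f=g$. By \eqref{eq:pair} and \eqref{eq:small}, the left side is bounded
below, while the right side tends to $0$ as $N\to\infty$. This is a
contradiction.
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
It remains to show that (i) and (ii) fail when (iii) fails. In that case there
is an $\bs$ such that each $\bt\in\Lambda$ has $t_i=s_i$ for some $i\in I$.
Apply Proposition~\ref{prop:obstruction} with $\mathscr E_i:=\D^{s_i}_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Theorem~\ref{thm:linked}, choose linked families indexed by
$T_i:=\{0,\dots,n\}$, separated for $i\notin I$. Let
$\Lambda:=\{(t,\dots,t):0\le t\le\kappa\}$. For any $\bs$, the set
$\{s_i:i\in I\}$ has at most $\kappa$ elements, so it omits some
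$t\in\{0,\dots,\kappa\}$. Thus condition (iii) of
Theorem~\ref{thm:criterion} holds.

(b) Since $\#\F\le\kappa$, we can assign distinct indices $i(\D)\in I$ to the
systems $\D\in\F$. Put $\mathscr E_{i(\D)}:=\D_{i(\D)}$, choose the remaining
$\mathscr E_i$ arbitrarily, and apply Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{remark}
On $\R^{m_1}\times\cdots\times\R^{m_n}$, an optimal collection is given by the
grids of Remark~\ref{rem:euclid}. Take $q\ge n+2$ odd, and use the same
$t\in\{1,\dots,n+1\}$ in every factor. On the other hand, if only two grids
are allowed in each factor, as in \cite{LPW}, then all $2^n$ products are
needed. Indeed, if one product is omitted,
Proposition~\ref{prop:obstruction} applies with $\mathscr E_i$ the grid that
this product does not use on $X_i$.
\end{remark}

\begin{thebibliography}{HLPW}

\bibitem[AT]{AT} W.~Abu-Shammala and A.~Torchinsky, \emph{From dyadic
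$\Lambda_\alpha$ to $\Lambda_\alpha$}, Illinois J. Math. \textbf{52} (2008),
681--689.

\bibitem[AH]{AH} P.~Auscher and T.~Hyt\"onen, \emph{Orthonormal bases of
regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal.
\textbf{34} (2013), 266--296.

\bibitem[CW]{CW} R.~R.~Coifman and G.~Weiss, \emph{Extensions of Hardy spaces
and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977),
569--645.

\bibitem[Con]{Con} J.~M.~Conde, \emph{A note on dyadic coverings and
nondoubling Calder\'on--Zygmund theory}, J. Math. Anal. Appl. \textbf{397}
(2013), 785--790.

\bibitem[CMP]{CMP} J.~M.~Conde-Alonso, T.~Mei and J.~Parcet, \emph{Large BMO
spaces vs interpolation}, arXiv:1407.2472.

\bibitem[DS]{DS} G.~David and S.~Semmes, \emph{Fractured Fractals and Broken
Dreams}, Oxford University Press, 1997.

\bibitem[GJ]{GJ} J.~B.~Garnett and P.~W.~Jones, \emph{BMO from dyadic BMO},
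Pacific J. Math. \textbf{99} (1982), 351--371.

\bibitem[GLY]{GLY} L.~Grafakos, L.~Liu and D.~Yang, \emph{Vector-valued
singular integrals and maximal functions on spaces of homogeneous type}, Math.
Scand. \textbf{104} (2009), 296--310.

\bibitem[HLPW]{HLPW} Y.~Han, J.~Li, M.~C.~Pereyra and L.~A.~Ward,
\emph{Atomic decomposition of product Hardy spaces via wavelet bases on spaces
of homogeneous type}, arXiv:1810.03788.

\bibitem[HLW]{HLW} Y.~Han, J.~Li and L.~A.~Ward, \emph{Hardy space theory on
spaces of homogeneous type via orthonormal wavelet bases}, arXiv:1507.07187.

\bibitem[HYZ]{HYZ} Z.~He, D.~Yang and T.~Zheng, \emph{Product Hardy spaces on
spaces of homogeneous type: discrete product Calder\'on-type reproducing
formula, atomic characterization, and product Calder\'on--Zygmund operators},
arXiv:2602.17031.

\bibitem[HK]{HK} T.~Hyt\"onen and A.~Kairema, \emph{Systems of dyadic cubes in
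a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem[KLPW]{KLPW} A.~Kairema, J.~Li, M.~C.~Pereyra and L.~A.~Ward,
\emph{Haar bases on quasi-metric measure spaces, and dyadic structure theorems
for function spaces on product spaces of homogeneous type}, arXiv:1509.03761.

\bibitem[LPW]{LPW} J.~Li, J.~Pipher and L.~A.~Ward, \emph{Dyadic structure
theorems for multiparameter function spaces}, Rev. Mat. Iberoam. \textbf{31}
(2015), 767--797.

\bibitem[MS]{MS} R.~A.~Mac\'ias and C.~Segovia, \emph{Lipschitz functions on
spaces of homogeneous type}, Adv. Math. \textbf{33} (1979), 257--270.

\bibitem[Mei]{Mei} T.~Mei, \emph{BMO is the intersection of two translates of
dyadic BMO}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 1003--1006.

\bibitem[St]{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

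\bibitem[Tre]{Tre} S.~Treil, \emph{$H^1$ and dyadic $H^1$}, in Linear and
Complex Analysis, Amer. Math. Soc. Transl. Ser. 2, vol.~226, 2009, 179--193.

\end{thebibliography}

\end{document}
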